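\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Hecke operators whose traces take no repeated values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in level one the trace of $T_3$ takes no repeated values as the weight varies, apart from its trivial zeros, and that the same holds for $T_{2p}$ for a positive proportion of primes $p$. In every squarefree level $N\geq 3$ we prove this for $T_p$, for almost all primes $p$. In levels one and two we show that, for almost all $p$, the trace of $T_p$ has only its trivial zeros.
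\end{abstract}

\maketitle

\section{Introduction}

Assuming Maeda's conjecture, a normalized cuspidal eigenform of level one is determined by its second Fourier coefficient (Vilardi and Xue \cite{VX}), and also by its third (Xue and Zhu \cite{XZ}). Both proofs show that the trace of the relevant Hecke operator separates weights whose spaces of cusp forms have the same positive dimension. Chiriac and Jorza \cite{CJ} removed the condition on the dimensions for $T_2$: its traces on the nonzero spaces of level one are nonzero and pairwise distinct.

To our knowledge, $T_2$ has remained the only operator for which this is known. The trace of $T_3$ was shown to be nonzero by Chiriac, Kurzenhauser and Williams \cite{CKW}, and non-repetition results for the second coefficient of the characteristic polynomial appear in \cite{CDNRXZ}. Earlier, Rouse \cite{Rouse} proved that the trace of a fixed operator of nonsquare index vanishes in only finitely many weights. His conjecture that it never vanishes in weight $12$ or in even weight at least $16$, at any level prime to the index, was recently disproved by Li \cite{Li}.

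In this article we prove non-repetition for infinitely many operators. Write $\Tr T_n(2k,N)$ for the trace of $T_n$ on the space of cusp forms $\mathcal S_{2k}(\Gamma_0(N))$. We always take $k\geq 2$, and we call a weight \emph{trivial} if this space is zero.

\begin{theorem}\label{one}
Consider the sequence $\{\Tr T_n(2k,1)\}$, where $2k$ runs over the nontrivial weights.
\begin{enumerate}[(i)]
\item For $n=3$, its terms are nonzero and pairwise distinct.
\item The same holds for $n=2p$, for all $p$ in a set of primes of positive density.
\item For every $n\geq 2$, only finitely many pairs of its terms are equal.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{two}
Let $N$ be squarefree. For all primes $p$ outside a set of density zero, the following hold.
\begin{enumerate}[(i)]
\item We have $\Tr T_p(2k,N)\neq 0$ in every nontrivial weight.
\item If $N\geq 3$, the sequence $\{\Tr T_p(2k,N)\}_{k\geq 2}$ has no repeated values.
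\item If $N=1$ (resp.\ $N=2$), no value occurs more than six times (resp.\ twice). Moreover, two weights with the same trace are congruent modulo $M$ to two distinct elements of $\{0,4,6,8,10,14\}$ (resp.\ $\{4,6\}$). Here $M\geq1$ is arbitrary, and the exceptional set may depend on it.
\end{enumerate}
\end{theorem}

The exceptional set in Theorem~\ref{two} does not depend on the weights. One expects Theorem~\ref{one}(i) to hold for all $n\geq2$, but that statement contains Lehmer's conjecture and we do not prove it. Nor can we exclude the pairs of weights left in Theorem~\ref{two}(iii); Remark~\ref{obstruction} explains the difficulty. Theorem~\ref{one}(iii) is ineffective.

The proof in \cite{CJ} ends with linear forms in two logarithms, which apply because the trace of $T_2$ involves a single angle that is an irrational multiple of $\pi$. The trace of $T_3$ already involves two, and we use congruences instead. The proof of Theorem~\ref{two} has three steps. We first give a criterion for the trace to be injective on residue classes of weights. We then use Galois representations to show that a prime $\ell$ separates two typical weights for a positive proportion of $p$. Finally, we sieve with primes $\ell$ for which $\ell^2-1$ has no large prime factor, so that few classes of weights face many independent conditions.

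\section{The recurrences satisfied by the traces}

It is convenient to write the weight as $2h+2$. If $\alpha\neq\beta$ are the roots of $X^2-sX+n$, put
\[
P_h(s,n)=\frac{\alpha^{2h+1}-\beta^{2h+1}}{\alpha-\beta}=n^hS_h(\alpha/\beta),\qquad S_h(z)=\frac{z^{h+1}-z^{-h}}{z-1}\in\Z[z,z^{-1}].
\]
Let $N$ be squarefree, with $\nu$ positive divisors. Suppose that $n$ is a prime not dividing $N$, or that $N=1$ and $n$ is not a square. For all $h\in\Z$ define
\begin{equation}\label{ES}
t_h(n)=-\frac12\sum_{s^2<4n}H_N(s,n)P_h(s,n)-\nu\sum_{d\mid n,\ d<\sqrt n}d^{2h+1}.
\end{equation}
Here $H_N(s,n)\in\frac16\Z$ are the weighted class numbers of the Eichler--Selberg trace formula. They do not depend on $h$, and $H_1(s,n)$ is the Hurwitz class number $H(4n-s^2)$. The trace formula \cite{Serre} states that $t_h(n)=\Tr T_n(2h+2,N)$ for $h\geq1$, and that $t_0(p)+p+1$ is the trace of $T_p$ in weight $2$. Since $S_{-1-h}=-S_h$, we also have
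\begin{equation}\label{reflect}
t_{-1-h}(p)+\nu=-p^{-1-2h}\,(t_h(p)+\nu).
\end{equation}

Put $Z_1=\{-1,1,2,3,4,6\}$, $Z_2=\{1,2\}$, $Z_3=\{1\}$, and $Z_N=\emptyset$ for $N\geq5$. The positive elements of $Z_N$ correspond to the trivial weights.

\begin{lemma}\label{zeros}
The function $p\mapsto t_a(p)$ on primes $p\nmid N$ is identically zero if and only if $a\in Z_N$. If $a\neq a'$ are not both in $Z_N$, then $t_a$ and $t_{a'}$ are different functions.
\end{lemma}

\begin{proof}
Fix a prime $\ell$, and let $\chi$ be the $\ell$-adic cyclotomic character. By the trace formula and \eqref{reflect}, $t_a$ is the character of a virtual Galois representation $\pm C_a-e_a(1\oplus\chi^{2a+1})$. Here $C_a$ is a sum of irreducible two-dimensional representations of determinant $\chi^{2a+1}$, indexed by an eigenbasis of the cusp forms of weight $|2a+1|+1$. The integer $e_a$ is $0,1,\nu-1,\nu$ for $a\geq1$, $a=0$, $a=-1$, $a\leq-2$ respectively. Both claims follow from Chebotarev's theorem and the linear independence of characters.
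\end{proof}

If $\Delta$ is the difference operator of step $L$ in the variable $h$, then for $u\geq1$
\begin{equation}\label{newton}
t_{h+uL}-t_h=u\sum_{i=1}^u\binom{u-1}{i-1}\frac{\Delta^it_h}{i}.
\end{equation}
We use this identity as in Skolem's $p$-adic method. The periodicity in the next lemma goes back to Serre; see Bergstr\"om and de Vries \cite{BdV} for much more general results.

\begin{lemma}\label{injective}
Let $\ell\nmid 6n$ be a prime, let $L=L_\ell=(\ell^2-1)/2$, and put
\[
D_\ell(n)=\sum_{s^2<4n,\ \ell\,\mid\, s^2-4n}H_N(s,n).
\]
\begin{enumerate}[(i)]
\item We have $t_{h+L}(n)-t_h(n)\equiv\frac12n^hD_\ell(n)\pmod\ell$. In particular $t_h(n)\bmod\ell$ has period $\ell L$.
\item If $D_\ell(n)\not\equiv0\pmod\ell$, then $h\mapsto t_h(n)$ is injective on each residue class modulo $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Modulo $\ell$ we have $\alpha^{2L}=\beta^{2L}=d^{2L}=n^L=1$. So the only terms of \eqref{ES} that change under $h\mapsto h+L$ are those with $\alpha\equiv\beta$, for which $P_h\equiv(2h+1)n^h$. This gives (i).

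Next, $P_h(s,n)$ is the upper left entry of $\gamma^{2h}$, where $\gamma=\left(\begin{smallmatrix}s&-n\\1&0\end{smallmatrix}\right)$, and $(\gamma^{2L}-1)^2\equiv0\pmod\ell$. Hence $v_\ell(\Delta^it_h)\geq\lfloor i/2\rfloor>v_\ell(i)$ for $i\geq2$. Under the hypothesis of (ii), the sum in \eqref{newton} is therefore an $\ell$-adic unit.
\end{proof}

\section{Repeated values of the trace of \texorpdfstring{$T_3$}{T3}}

In this section $N=1$ and $t_h=t_h(3)$. Formula \eqref{ES} becomes
\begin{equation}\label{T3}
t_h=-1-x_h-y_h-\varepsilon_h3^h,
\end{equation}
where $\varepsilon_h=1,0,1,-1,0,-1$ for $h\equiv0,\dots,5\pmod6$. The sequences $x_h=P_h(1,3)$ and $y_h=P_h(2,3)$ satisfy
\[
x_{h+1}=-5x_h-9x_{h-1},\quad y_{h+1}=-2y_h-9y_{h-1},\quad x_0=y_0=y_1=1,\quad x_1=-2.
\]
All the numerical values in this section can be checked from these recurrences. We have $t_h=0$ for $h\in Z_1$, and $t_5,\dots,t_{12}$ are
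\[
252,\ 0,\ -3348,\ -4284,\ 50652,\ -128844,\ 339480,\ -195804.
\]

\begin{lemma}\label{2adic}
If $h\neq h'$ and $h\equiv h'\pmod6$, then $v_2(t_h-t_{h'})=1+v_2(h-h')$.
\end{lemma}

\begin{proof}
For $s=1$ we have $\alpha^6=16\alpha-3$, so $\alpha^{12}\equiv1\pmod8$, and $\alpha-\beta$ is a unit. For $s=2$ we have $\alpha^4=-7\pm4\sqrt{-2}$, so $v_2(\alpha^{12}-1)=5/2$, and $v_2(\alpha-\beta)=3/2$. Also $3^6\equiv1\pmod8$. Thus the differences of step $6$ satisfy $v_2(\Delta^it_h)\geq(5i-3)/2$, which exceeds $2+v_2(i)$ for $i\geq2$.

In particular $\Delta t_h\bmod8$ depends only on $h\bmod6$. The set $Z_1$ represents every class modulo $6$, and the values listed above give $\Delta t_h\equiv4\pmod8$. Now apply \eqref{newton}.
\end{proof}

As $Z_1$ meets every class modulo $6$, this recovers the nonvanishing theorem of \cite{CKW}. We next isolate the $3$-adic unit roots, as is done at the prime $2$ in \cite{CJ}. For $s=1,2$ let $\alpha_s\in\Z_3^\times$ be the unit root of $X^2-sX+3$, and put
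\[
F(h)=-1-\frac{\alpha_1^{2h+1}}{2\alpha_1-1}-\frac{\alpha_2^{2h+1}}{2\alpha_2-2}.
\]
For $h\geq0$, formula \eqref{T3} gives
\begin{equation}\label{approx}
t_h\equiv F(h)-\varepsilon_h3^h\pmod{3^{2h+1}}.
\end{equation}

\begin{lemma}\label{3adic}
For $e\geq0$, the class of $F(h)$ modulo $3^{e+2}$ depends only on $h\bmod3^e$. For $h=-1,1,2,3,4,6$ we have, respectively,
\[
F(h)\equiv90,\ 27,\ 9,\ 216,\ 0,\ 0\pmod{3^5}.
\]
Moreover $F(4)\equiv0$ and $F(6)\equiv3^6\pmod{3^7}$.
\end{lemma}

\begin{proof}
Since $\alpha_s^2\equiv1\pmod3$, we have $\alpha_s^{2\cdot3^e}-1\equiv3^e(\alpha_s^2-1)\pmod{3^{e+2}}$. Therefore
\[
F(h+3^e)-F(h)\equiv3^e(F(5)-F(4))\equiv3^e\cdot252\equiv0\pmod{3^{e+2}}.
\]
The values come from $\alpha_1\equiv16$, $\alpha_2\equiv23\pmod{3^5}$, and from \eqref{approx}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}(i)]
Suppose that $t_h=t_{h'}$, where $h\neq h'$ correspond to nontrivial weights. Then $h,h'\geq5$, so $F(h)\equiv F(h')\pmod{3^5}$. By Lemma~\ref{2adic}, $h\not\equiv h'\pmod6$. By Lemma~\ref{3adic}, $F(h)$ is $9$ modulo $27$ if $h\equiv2\pmod3$, and $0$ otherwise. Hence
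\begin{equation}\label{star}
h\equiv2\pmod3\iff h'\equiv2\pmod3.
\end{equation}
We will use the primes $\ell=97,163,433,19441$. Modulo each of them $-2$, $-3$ and $-11$ are squares. As $(-1)^h\varepsilon_h$ has period $3$, it follows that $t_h\bmod\ell$ has period $(\ell-1)/2$.

\emph{Step 1.} Modulo $16$, $5$ and $7$ the sequence $t_h$ has period $24$:
\[
{\footnotesize\setlength{\arraycolsep}{2.5pt}
\begin{array}{c|*{24}{c}}
h&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17&18&19&20&21&22&23\\\hline
\bmod16&12&0&0&0&0&12&0&12&4&12&4&8&4&8&8&8&8&4&8&4&12&4&12&0\\
\bmod5&1&0&0&0&0&2&0&2&1&2&1&0&1&0&0&0&0&2&0&2&1&2&1&0\\
\bmod7&3&0&0&0&0&0&0&5&0&0&5&1&0&5&1&3&5&1&3&0&1&3&0&0
\end{array}}
\]
So, modulo $24$, the pair $\{h,h'\}$ either lies in $Z_1$ or is one of $\{5,9\}$, $\{8,12\}$, $\{11,14\}$, $\{13,16\}$, $\{15,18\}$. The first two of these contradict \eqref{star}. The other three are excluded modulo $97$:
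\[
\begin{array}{c|cc|cc|cc}
a&11&14&13&16&15&18\\\hline
t_a&77&21&37&58&63&23\\
t_{a+24}&77&57&46&3&77&82
\end{array}
\]
Thus $h\equiv a$ and $h'\equiv a'\pmod{24}$ for distinct $a,a'\in Z_1$.

\emph{Step 2.} The values of $t_{a+24u}$ modulo $433$ are as follows.
\[
\begin{array}{c|*{9}{c}}
a\backslash u&0&1&2&3&4&5&6&7&8\\\hline
-1&0&201&240&174&390&131&382&106&99\\
1&0&104&240&147&270&41&131&270&87\\
2&0&375&324&10&143&387&380&219&318\\
3&0&59&121&154&91&301&425&338&234\\
4&0&217&99&233&3&68&259&362&49\\
6&0&5&255&110&183&241&94&93&309
\end{array}
\]
The only nonzero values shared by two rows are $240$, $131$ and $99$. They have $\{a,a'\}=\{-1,1\}$ or $\{-1,4\}$, contrary to \eqref{star}. Hence $h\equiv a$ and $h'\equiv a'\pmod{216}$. Lemma~\ref{3adic} with $e=3$ now forces $\{a,a'\}=\{4,6\}$, say $a=4$ and $a'=6$.

\emph{Step 3.} Modulo $163$ we have $(t_4,t_{31},t_{58})\equiv(0,43,92)$ and $(t_6,t_{33},t_{60})\equiv(0,35,77)$. So $h\equiv4$ and $h'\equiv6$ modulo $81$, and hence modulo $648$. For $u=0,\dots,14$, the values of $t_{4+648u}$ modulo $19441$ are
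\begin{gather*}
0,\ 3288,\ 5627,\ 1472,\ 15852,\ 1150,\ 16326,\ 13162,\\
10680,\ 17421,\ 18069,\ 9561,\ 3658,\ 7947,\ 11859,
\end{gather*}
and those of $t_{6+648u}$ are
\begin{gather*}
0,\ 12757,\ 385,\ 2770,\ 7214,\ 5088,\ 16497,\ 6055,\\
14196,\ 6507,\ 12556,\ 15585,\ 9458,\ 16091,\ 19419.
\end{gather*}
The two lists share only $0$, so $h\equiv4$ and $h'\equiv6\pmod{9720}$. In particular $h,h'\geq7$, as the weights are nontrivial. Since $3^5\mid9720$, Lemma~\ref{3adic} and \eqref{approx} give $t_h\equiv0$ and $t_{h'}\equiv3^6\pmod{3^7}$, a contradiction.
\end{proof}

\section{Repeated values for other indices in level one}

We keep $N=1$. To pass from $T_2$ to $T_{2p}$ we need a version of the theorem of \cite{CJ} that involves only a fixed modulus.

\begin{lemma}\label{T2}
If $h,h'\geq5$ and $t_h(2)\equiv t_{h'}(2)\pmod{64\cdot45\cdot47}$, then $h\equiv h'\pmod{24}$.
\end{lemma}

\begin{proof}
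By \cite[Proposition 2]{CJ}, $t_h(2)=-1-a_h+\delta_h2^h$. Here $\delta_h=-1,0,0,1$ for $h\equiv0,1,2,3\pmod4$, and $a_{h+1}=-3a_h-4a_{h-1}$ with $a_0=1$, $a_1=-1$.

Modulo $64$, the sequence $t_h(2)$ has period $8$ from $h=5$ on, with values $40$, $0$, $24$, $48$, $8$, $32$, $56$, $16$. So $h\equiv h'\pmod8$. Modulo $45$ it has period $12$, and its values for $h=1,\dots,12$ are
\[
0,\ 0,\ 0,\ 0,\ 21,\ 0,\ 36,\ 12,\ 6,\ 27,\ 0,\ 42.
\]
If $h\not\equiv h'\pmod{24}$, this leaves the pairs $\{2,18\}$, $\{6,14\}$, $\{3,11\}$, $\{15,23\}$ modulo $24$.

Modulo $47$ we have $a_{h+12}\equiv-2^{12}a_h$, so $1+t_{h+24}(2)\equiv2^{24}(1+t_h(2))$. Hence the Legendre symbol of $1+t_h(2)$ has period $24$. On the four pairs, $1+t_h(2)$ takes the values $(1,40)$, $(1,40)$, $(1,0)$, $(11,2)$. As $40$ and $11$ are nonresidues and $2$ is a residue, all four pairs are excluded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}(ii)]
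Let $m=128\cdot45\cdot47\cdot7$, and let $n$ be $2$ or $2p$ with $p$ odd. By \eqref{ES}, $12t_h(n)$ is an integer combination of integer sequences that satisfy monic recurrences of order at most two. So $t_h(n)\bmod m$ is eventually periodic, and we may choose a period and a preperiod independent of $n$. Consequently the congruence
\[
t_h(2p)\equiv2t_h(2)\pmod m
\]
holds for all $h\geq1$ once it holds for $1\leq h\leq h_0$, with $h_0$ absolute. As $T_{2p}=T_2T_p$, it suffices that $a_p(f)\equiv2\pmod m$ for the finitely many eigenforms $f$ of weight at most $2h_0+2$. This holds if $p\nmid m$ splits completely in the field cut out by their Galois representations modulo $m$. Such primes have positive density.

For such a $p$, suppose that $t_h(2p)=t_{h'}(2p)$ with $h,h'\geq5$. Lemma~\ref{T2} gives $h\equiv h'\pmod{24}$. Now $L_7=24$ and $D_7(2)=2H(7)=2$. By Lemma~\ref{injective}(i) and the congruence above, $D_7(2p)\not\equiv0\pmod7$. So $h=h'$ by Lemma~\ref{injective}(ii). Since $t_6(2p)=0$, this also proves nonvanishing.
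\end{proof}

For part (iii) we use the theorem of Evertse \cite{Evertse} and van der Poorten--Schlickewei on unit equations. It states that in a finitely generated group of algebraic numbers, the equation $X_1+\dots+X_r=0$ has, up to scaling, finitely many solutions with no vanishing proper subsum.

\begin{proof}[Proof of Theorem~\ref{one}(iii)]
If $n$ is a square, the trace formula gives $\Tr T_n(2h+2,1)=\frac{2h+1}{12}n^h+O_n(n^h)$. This tends to infinity and is eventually increasing.

Let $n$ be a nonsquare. Take $s=1$, unless $4n-1$ is three times a square. In that case $n\geq7$ and $n\equiv1\pmod3$, and we take $s=3$. If $\alpha$ is a root of $X^2-sX+n$, then the only roots of unity in $\Q(\alpha)$ are $\pm1$. Hence no positive power of $\alpha$ is rational.

On each residue class of $h$ to a suitable modulus, \eqref{ES} can be written as $\sum c_i\gamma_i^h$, where $c_i\neq0$, $|\gamma_i|\leq n$, and no ratio of two different $\gamma_i$ is a root of unity. One of these terms is $c\alpha^{2h}$, with $c\neq0$ independent of the class. Indeed, a quadratic irrational that is a root of unity times $\alpha$ lies in $\Q(\alpha)$, so it equals $\pm\alpha$.

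Suppose that $t_h(n)=t_{h'}(n)$ for infinitely many pairs $h<h'$. On a subsequence, $h'\to\infty$, either $h$ is constant or $h\to\infty$, and both residue classes are fixed. We may also fix the partition of $t_{h'}(n)-t_h(n)$ into minimal vanishing subsums, and assume that all ratios within a subsum are constant. Two terms of $t_{h'}(n)$ then lie in different subsums, so $c\alpha^{2h'}$ has a constant ratio to some term $c_i\gamma_i^h$ of $t_h(n)$. Therefore $h\to\infty$ and $h'-h$ is bounded; we may take it to be a constant $e>0$. Two terms of $t_h(n)$ now also lie in different subsums, so $c\alpha^{2h+2e}=c_i\gamma_i^h$. Then $\gamma_i/\alpha^2$ is a root of unity, so the right side is $c\alpha^{2h}$. This gives $\alpha^{2e}=1$, which is absurd.
\end{proof}

\section{The trace of \texorpdfstring{$T_p$}{Tp} modulo a large prime}

From now on $N$ is squarefree and $\psi=[\SL_2(\Z):\Gamma_0(N)]$. In this section all constants, including implied ones, depend only on $N$. Let $\ell\equiv1\pmod4$ be a sufficiently large prime, and put $A=(\ell-1)/2$ and $B=(\ell+1)/2$. Let $\chi$ be the mod $\ell$ cyclotomic character, and let $\eta=\chi^A$.

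For $0\leq j\leq A$ put $R_j=\bigoplus_f\bar\rho_f\otimes\chi^{-j}$. Here $f$ runs over an eigenbasis of $\mathcal S_{2j+2}(\Gamma_0(N))$ for the Hecke operators prime to $N$, and $\bar\rho_f$ is its semisimple Galois representation over $\overline{\F}_\ell$. We call the representations $\bar\rho_f\otimes\chi^{-j}$ \emph{summands}. They have determinant $\chi$, and $R_j$ has $d_j=\psi j/6+O(1)$ of them. Let $G=G_\ell$ be the Galois group of the field cut out by $\chi$ and all the $R_j$. Define a function on $G$ by
\[
U_j=\tr R_j+\nu\chi^{-j}-\delta_{j,0}(1+\chi).
\]
By the trace formula, for $p\nmid N\ell$,
\begin{equation}\label{U}
U_j(\mathrm{Frob}_p)\equiv-\frac12\sum_{s^2<4p}H_N(s,p)S_j(z_s)\pmod\ell,
\end{equation}
where $z_s$ is the reduction of $\alpha/\beta=\alpha^2/p$. We have $z_s^A=\eta(p)$ if $\alpha$ reduces into $\F_\ell$, and $z_s^B=\eta(p)$ otherwise.

We recall three standard facts. First, a summand is unramified outside $N\ell$, and the inertia groups at primes dividing $N$ act unipotently. Second, by theorems of Deligne and Fontaine \cite[Theorems 2.5 and 2.6]{Edixhoven}, the characters of inertia at $\ell$ in a summand of $R_j$ are either
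\begin{equation}\label{inertia}
\chi^i\quad(i=-j,\ j+1)\qquad\text{or}\qquad\omega^{1+i(\ell-1)}\quad(i=-j,\ j+1),
\end{equation}
where $\omega$ is a fundamental character of level two. In the first family $i$ is defined modulo $2A$, and twisting by $\eta$ adds $A$ to it. In the second it is defined modulo $2B$, and twisting by $\eta$ adds $B$. The two families are disjoint.

Third, call an irreducible summand \emph{large} if $\ell$ divides the order of its image, and \emph{small} otherwise. By Dickson's theorem, a small summand has projective image dihedral, $A_4$, $S_4$ or $A_5$. After conjugation, a large summand has projective image $\PSL_2(\F_q)$ or $\PGL_2(\F_q)$ for some power $q$ of $\ell$, and its image contains $\SL_2(\F_q)$.

\begin{lemma}\label{types}
Let $r$ be a summand of $R_j$.
\begin{enumerate}[(i)]
\item If $r$ is reducible, then $r=\chi^{-j}\oplus\chi^{j+1}$.
\item If $r$ is small, the projective image of inertia at $\ell$ has order dividing $60$. This is possible for only $O(1)$ values of $j$, and these satisfy $120j\equiv O(1)\pmod A$.
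\item If $1\leq j<A/2$, then $r$ occurs in no other $R_{j'}$, and $r\otimes\eta$ can occur only in $R_{A-j}$ and $R_{A-1-j}$.
\item The fields with groups $G_\ell$, for varying $\ell$, are linearly disjoint over $\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $r$ is reducible or small, it is unramified outside $\ell$. With \eqref{inertia} this gives (i). If $r$ is small, its projective image is generated by the conjugates of a cyclic inertia group, by Minkowski's theorem. This group has order $2$ in the dihedral case, and order at most $5$ otherwise. By \eqref{inertia}, $\ell-1$ or $\ell+1$ then divides $60(2j+1)$, which gives (ii). Part (iii) is read off from \eqref{inertia}.

For (iv), it suffices to show that $G$ is generated by its inertia groups at $\ell$, since the other fields are unramified there. If it is not, $G$ has a simple quotient $\Sigma$ unramified at $\ell$. This quotient is generated by inertia groups at primes dividing $N$, so $\ell$ divides its order. By Dickson's theorem $G$ has no composition factor $\Z/\ell\Z$, so $\Sigma$ is nonabelian. If two normal subgroups surject onto $\Sigma$, so does their commutator, and hence their intersection. Thus $G\to\Sigma$ factors through a summand. That summand is large, and $\Sigma$ is its projective image. But the projective image is ramified at $\ell$ by \eqref{inertia}, since $2j+1$ is odd.
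\end{proof}

\begin{lemma}\label{large}
Let $\varphi=b_0(\chi)+\sum_\rho b_\rho(\chi)\tr\rho$. Here $\rho$ runs over the isomorphism classes of irreducible summands and their twists by $\eta$, and the $b$'s are functions $\F_\ell^\times\to\overline{\F}_\ell$. Suppose that $r$ is large and that $b_r(x)+x^Ab_{r\otimes\eta}(x)\neq0$. Then $\varphi$ vanishes on at most a proportion $1/(\ell-1)$ of $\{g\in G:\chi(g)=x\}$.
\end{lemma}

\begin{proof}
Suppose that $\rho$ and $r$ have different projective kernels. Then $r(\ker\rho)$ is not central, since in Dickson's list no projective image has a proper nonsolvable quotient. Being normal in $r(G)$, it contains $\SL_2(\F_q)$, and so does $r(\ker\chi)$. Taking iterated commutators, we find a subgroup $K$ of $\ker\chi$ that lies in all these kernels and satisfies $r(K)=\SL_2(\F_q)$.

The automorphisms of $\PSL_2(\F_q)$ and $\PGL_2(\F_q)$ come from conjugations and field automorphisms. So every remaining $\rho$ has the form $r^{(i)}\otimes\xi$, where $r^{(i)}$ is the $i$-th Frobenius conjugate of $r$ and $\ell^i<q$. Comparing determinants gives $\xi^2=1$. Then $\xi$ is unramified outside $\ell$, so $\xi\in\{1,\eta\}$.

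Fix $g$ with $\chi(g)=x$, and write $r(g)=\lambda Y$ with $Y\in\GL_2(\F_q)$. For $\gamma\in K$, the value $\varphi(g\gamma)$ is a polynomial of degree at most $q/\ell$ in $T=\tr(Yr(\gamma))\in\F_q$. Its linear coefficient is $\lambda(b_r(x)+x^Ab_{r\otimes\eta}(x))\neq0$. At most $q^2+q$ of the $q^3-q$ matrices with a given nonzero determinant have a given trace. So the proportion of zeros in $gK$ is at most $q/(\ell(q-1))\leq1/(\ell-1)$.
\end{proof}

To apply Lemma~\ref{large} we need large summands whose multiplicity is nonzero modulo $\ell$. For a summand $r$ of $R_j$ with $1\leq j<A/2$, let $\mu(r)$ be its multiplicity in $R_j$ plus the multiplicity of $r\otimes\eta$ in $R_{A-j}\oplus R_{A-1-j}$.

\begin{lemma}\label{hankel}
There is a constant $C_1$ such that any $C_1$ consecutive integers in $[1,A/2)$ include a $j$ for which $R_j$ has a large summand $r$ with $0<\mu(r)<\ell$.
\end{lemma}

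\begin{proof}
For $j\geq1$ consider the Hankel determinant
\[
E(j)=\det\left(\Tr\left(T_2^{\,u+v}\mid\mathcal S_{2j+2}(\SL_2(\Z))\right)\right)_{0\leq u,v\leq\psi}.
\]
The eigenvalues of $T_2$ are real. After normalization they equidistribute with respect to a continuous measure as $j\to\infty$ \cite{Serre}. So for some $j_0$ there are more than $\psi$ distinct eigenvalues, and $E(j_0)\neq0$.

By the Hecke relations and the trace formula, $E$ is a linear recurrence sequence whose characteristic roots are algebraic integers dividing a power of $2$. It therefore satisfies a monic integer recurrence, of some order $C_0$, which is reversible modulo every odd prime. If $\ell\nmid2E(j_0)$, no $C_0$ consecutive values of $E$ are divisible by $\ell$.

For $C_1$ large we can thus find a $j$ in our interval with $\ell\nmid E(j)$ that avoids the values in Lemma~\ref{types}(ii). Then $T_2$ has more than $\psi$ distinct eigenvalues modulo $\ell$ in level one. So $R_j$ has more than $\psi$ distinct summands, and by Lemma~\ref{types} at least $\psi$ of them are large. The sum of $\mu(r)$ over these is at most $d_j+d_{A-j}+d_{A-1-j}<\psi\ell$.
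\end{proof}

\begin{proposition}\label{D}
There is a conjugation-invariant subset of $G_\ell$, of proportion at least $1/4$, such that $D_\ell(p)\not\equiv0\pmod\ell$ whenever $\mathrm{Frob}_p$ lies in it.
\end{proposition}

\begin{proof}
Let $\sum'$ denote a sum over $0\leq j\leq A$ in which the two end terms are halved. For $z\neq1$ we have
\[
\sum_{j=0}^{A-1}S_j(z)=\frac{z^A+z^{-A}-2}{z+z^{-1}-2}.
\]
It follows that $\sum'S_j(z)=0$ if $z\neq1$ and either $z^A=1$ or $z^B=1$. Also $\sum'S_j(1)=AB$. When $\eta(p)=1$, formula \eqref{U} therefore gives $\sum'U_j(\mathrm{Frob}_p)\equiv-\frac12AB\,D_\ell(p)$. For $r$ as in Lemma~\ref{hankel}, the coefficients of $\tr r$ and $\tr(r\otimes\eta)$ in $\sum'U_j$ add up to $\mu(r)\not\equiv0$. Apply Lemma~\ref{large} to every square $x$.
\end{proof}

We now turn to the coset $G^-=\{\eta=-1\}$, and express every weight in terms of the weights at most $\ell+1$. This amounts to decomposing symmetric powers modulo $\ell$, a problem studied by Glover \cite{Glover}. If $z^A=-1$ then $S_{h+A}(z)=-S_h(z)$, and likewise for $B$. Given $h$, there are thus signs $\varepsilon,\varepsilon'$ and integers $0\leq a<A/2$, $0\leq b\leq A/2$ with
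\[
S_h(z)=\varepsilon S_a(z)\ \text{ if }z^A=-1,\qquad S_h(z)=\varepsilon'S_b(z)\ \text{ if }z^B=-1.
\]
Here $a\equiv h$ or $-1-h\pmod A$. Put
\[
X_a=\frac{S_0-S_A}2+\sum_{j=1}^a(S_j-S_{A-j}),\qquad Y_b=\frac{S_0+S_A}2+\sum_{j=1}^b(S_{A-j}-S_{j-1}).
\]
If $z^A=-1$ then $S_{A-j}=S_{j-1}$, so $X_a=S_a$ and $Y_b=0$. If $z^B=-1$ then $S_{A-j}=S_j$, so $X_a=0$ and $Y_b=S_b$. Expand $\varepsilon X_a+\varepsilon'Y_b=\sum_{j=0}^Ac_jS_j$. By \eqref{ES} and \eqref{U}, for $\eta(p)=-1$ the class of $t_h(p)$ modulo $\ell$ is the value at $\mathrm{Frob}_p$ of the function
\begin{equation}\label{V}
t_h=\chi^hV_h-\nu,\qquad V_h=\sum_{j=0}^Ac_jU_j.
\end{equation}
This function on $G^-$ depends only on $h$ modulo $2AB=L_\ell$. Put $Q=240\psi$.

\begin{proposition}\label{separate}
There are constants $C$ and $\delta>0$ with the following property. Suppose that $Qh$ is not congruent modulo $A$ to an integer in $[-C,C]$. Then $t_h\neq0$ on at least $\delta|G|$ elements of $G^-$. If moreover $Q(h-h')\not\equiv0\pmod A$, then $t_h\neq t_{h'}$ on at least $\delta|G|$ elements of $G^-$.
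\end{proposition}

\begin{proof}
We prove the second claim; the first is obtained by omitting $t_{h'}$ throughout.

\emph{Step 1: large summands.} For large $r$, let $m_h(r)\in\F_\ell$ be the coefficient of $\tr r$ in $V_h$ minus that of $\tr(r\otimes\eta)$. Suppose that $m_h(r)$ or $m_{h'}(r)$ is nonzero. Since $h\not\equiv h'\pmod A$, we have $x^hm_h(r)\neq x^{h'}m_{h'}(r)$ for at least half of the nonsquares $x$, and Lemma~\ref{large} finishes the proof. So we may assume that all these numbers vanish. The large summands then contribute nothing to $t_h$ or $t_{h'}$ on $G^-$.

\emph{Step 2: the shape of $t_h$.} This step applies to both $h$ and $h'$. For $1\leq j<A/2$ with $j\neq a,b$, the definitions give
\[
c_j=\varepsilon\mathbf 1_{j<a}-\varepsilon'\mathbf 1_{j<b}=-c_{A-j}=-c_{A-1-j}.
\]
By Lemma~\ref{types}(iii), $m_h(r)=c_j\mu(r)$ for large $r$ in $R_j$. By Lemma~\ref{hankel}, no $C_1$ consecutive such $j$ can all have $c_j\neq0$. Hence $|a-b|\leq C_1$, and either $\varepsilon=\varepsilon'$ or $a\leq2C_1$. In particular, $c_j\neq0$ implies $j\equiv\pm h+O(1)\pmod A$. By Lemma~\ref{types}(i), on $G^-$ we have
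\begin{equation}\label{shape}
t_h=f_h(\chi)+\chi^{2h}f_h^*(\chi)+\chi^hW_h.
\end{equation}
Here $f_h,f_h^*$ are Laurent polynomials with exponents $O(1)$, and $W_h$ is a combination of traces of small summands.

Fix a large constant $C_2$, and call $h$ \emph{degenerate} if $120h$ is congruent modulo $A$ to an integer in $[-C_2,C_2]$. Suppose that $h$ is not degenerate. Then $a$ is far from both $0$ and $A/2$, so $\varepsilon=\varepsilon'$. By Lemma~\ref{types}(ii), $W_h=0$. Also, the two groups of exponents in \eqref{shape} are far apart modulo $A$.

By periodicity we may take $h\geq1$. Then $t_h$ is a sum of traces of two-dimensional Galois representations of determinant $\chi^{2h+1}$, so $t_h(g)=\chi(g)^{2h+1}t_h(g^{-1})$. Powers of $\chi$ with distinct exponents modulo $A$ are linearly independent on $G^-$. Therefore, for nondegenerate $h$,
\begin{equation}\label{symmetric}
t_h=f_h(\chi)+\chi^{2h+1}f_h(\chi^{-1}).
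\end{equation}
We take $C$ large in terms of $C_2$, so that the $h$ of the proposition is not degenerate.

\emph{Step 3: $f_h\neq0$.} Define sets of integers $J=[b,a]$ and $J'=[b+1,a]$ if $b\leq a$, and $J=[a+1,b-1]$ and $J'=[a+1,b]$ if $b>a$. Then $|J|-|J'|=\pm1$, and $\pm(X_a+Y_b)=\sum_JS_j-\sum_{J'}S_{A-j}$. So on $G^-$ the function $\pm\chi^{-h}t_h$ agrees with the virtual character
\[
\Theta=\sum_{j\in J}\left(\tr R_j+\nu\chi^{-j}\right)+\sum_{j\in J'}\left(\tr(R_{A-j}\otimes\eta)+\nu\chi^j\right)\pm\nu\chi^e,
\]
where $e=-a$ or $a+1$. In the notation of \eqref{inertia}, every inertial character that occurs in $\Theta$ has $|i|<A/2$. So the twist by $\eta$ of a constituent of $\Theta$ is never a constituent.

Suppose that $f_h=0$. Then $\Theta$ vanishes on $G^-$, that is, $\Theta=\eta\Theta$. By the linear independence of irreducible characters over $\overline{\F}_\ell$, $\Theta$ vanishes on all of $G$. Since $2A\equiv-1\pmod\ell$, evaluating at the identity gives
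\[
0=6\Theta(1)\equiv2\psi\sum_{j\in J}j+2\psi\sum_{j\in J'}(A-j)+O(1)\equiv\pm2\psi a+O(1)\pmod\ell,
\]
where each $O(1)$ is an integer. As $0\leq a<\ell$, we get $2\psi a=w\ell+O(1)$ with $w=O(1)$. Hence $2\psi h\equiv O(1)\pmod A$, which contradicts the hypothesis when $C$ is large.

\emph{Step 4: conclusion.} We use the fact that a nonzero combination of $D$ geometric progressions with distinct nonzero ratios cannot vanish at $D$ consecutive integers. Let $x_0$ generate $\F_\ell^\times$.

Suppose first that $h'$ is not degenerate. If $t_h=t_{h'}$ on $G^-$, then \eqref{symmetric} gives $f_h=f_{h'}$, and so $(x^{2h}-x^{2h'})f_h(x^{-1})=0$ for all nonsquares $x$. This is impossible, because $f_h$ has $O(1)$ zeros and $2(h-h')\not\equiv0\pmod A$. Thus $t_h-t_{h'}$ is a nonzero combination of $O(1)$ powers of $\chi$ on $G^-$. Letting $\chi$ run through the values $x_0^{2i+1}$ proves the claim.

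Now suppose that $h'$ is degenerate. Choose $\sigma$ in an inertia group at $\ell$ with $\chi(\sigma)=x_0$, and put $\tau=\sigma^{120}$. In a small summand $\sigma^{60}$ acts as a scalar with determinant $x_0^{60}$, so $\tau$ acts as the scalar $x_0^{60}$. For $g\in G^-$, it follows that the sequence $i\mapsto(t_h-t_{h'})(g\tau^i)$ is a combination of $O(1)$ progressions $x_0^{ei}$. Those that come from $t_{h'}$ and from $f_h(\chi)$ have $e\equiv O(1)\pmod A$. Those that come from $\chi^{2h+1}f_h(\chi^{-1})$ have distinct exponents $e=240h+O(1)$, and for large $C$ their ratios differ from all the former ones. By Step 3 the combination is nonzero. So $t_h\neq t_{h'}$ on a proportion $\gg1$ of each coset $g\langle\tau\rangle\subset G^-$.
\end{proof}

\section{Repeated values of the trace of \texorpdfstring{$T_p$}{Tp}}

We need many primes $\ell$ whose periods $L_\ell$ have a small common multiple. This device goes back to Erd\H os \cite{Erdos}, who used it for the numbers $\ell-1$.

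\begin{lemma}\label{smooth}
Let $m\geq1$. For large $x$ there is a set $\mathcal L$ of primes $\ell\in(x/2,x]$, all congruent to $1$ modulo $m$, such that $|\mathcal L|\gg_mx/\log x$ and $\log\operatorname{lcm}\{L_\ell:\ell\in\mathcal L\}=o(|\mathcal L|)$.
\end{lemma}

\begin{proof}
Let $0<\theta<1/4$. If $\ell\leq x$ and $\ell\pm1$ has a prime factor $q>x^{1-\theta}$, then $\ell=uq\mp1$ with $u\leq2x^\theta$. By the upper bound sieve \cite[Theorem 3.12]{HR}, for each $u$ there are $O(x/(\phi(u)\log^2x))$ such $\ell$. In total there are $O(\theta x/\log x)$ of them for large $x$, with an absolute implied constant. Choose $\theta$ small in terms of $m$, and let $\mathcal L$ consist of the remaining primes $\ell\equiv1\pmod m$ in $(x/2,x]$. The least common multiple is then at most $(x^2)^{x^{1-\theta}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Let $C$ and $\delta$ be as in Proposition~\ref{separate}, and let $\epsilon>0$. By Lemma~\ref{types}(iv) and Chebotarev's theorem, conditions on $\mathrm{Frob}_p$ in finitely many of the groups $G_\ell$ are independent.

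Let $\mathcal F$ be the finite set of functions $t_a$ and $t_a-t_{a'}$, with $|a|,|a'|\leq C$, that are not identically zero on primes. For large $\ell$, each $\varphi\in\mathcal F$ reduces to a nonzero function on $G_\ell$. By \eqref{U} and \eqref{reflect}, this function is a combination of characters of total dimension $O(1)$. So its translates span a space with a basis of $O(1)$ translates. The supports of these cover $G_\ell$, and hence $\varphi\neq0$ on a proportion $\gg1$ of $G_\ell$.

Together with Proposition~\ref{D}, this gives a finite set $\mathcal L_0$ of primes such that the following hold for all $p$ outside a set of density at most $\epsilon$.
\begin{enumerate}[(a)]
\item $D_\ell(p)\not\equiv0\pmod\ell$ for some $\ell\in\mathcal L_0$.
\item For each $\varphi\in\mathcal F$ there is an $\ell\in\mathcal L_0$ with $\varphi(p)\not\equiv0\pmod\ell$.
\end{enumerate}
Let $M_0>2C$ be a multiple of $M$ and of $\ell L_\ell$ for all $\ell\in\mathcal L_0$. Call $h$ \emph{special} if it is congruent modulo $M_0$ to an integer in $[-C,C]$.

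Apply Lemma~\ref{smooth} with $m=2QM_0$. Let $M_1$ be the resulting least common multiple, which is divisible by $M_0$. Suppose that $h$ is not special and that $h'\not\equiv h\pmod{M_0}$. For every $\ell\in\mathcal L$ we have $QM_0\mid A$, so the hypotheses of Proposition~\ref{separate} hold. Thus the primes $p$ with $t_h(p)=0$ or $t_h(p)=t_{h'}(p)$ lie in a set of density at most $2(1-\delta)^{|\mathcal L|}$. By \eqref{V}, this set depends only on $(h,h')$ modulo $M_1$. The union of all these sets has density at most
\[
2M_1^2(1-\delta)^{|\mathcal L|},
\]
which is less than $\epsilon$ for large $x$.

Let $p$ lie outside both exceptional sets and outside $\mathcal L_0\cup\mathcal L$. By (a) and Lemma~\ref{injective}, the map $h\mapsto t_h(p)$ is injective on each class modulo $M_0$.

If $t_h(p)=0$, then $h$ is special, say $h\equiv a\pmod{M_0}$ with $|a|\leq C$. By Lemma~\ref{injective}(i), $t_a(p)\equiv0$ modulo every $\ell\in\mathcal L_0$. By (b) and Lemma~\ref{zeros}, $a\in Z_N$. Then $t_a(p)=0$, and injectivity gives $h=a$. This is (i).

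If $t_h(p)=t_{h'}(p)$ with $h\neq h'$, then $h\not\equiv h'\pmod{M_0}$. So both are special, and they are congruent to distinct $a,a'\in[-C,C]$. As before, (b) and Lemma~\ref{zeros} force $a,a'\in Z_N$. For $N\geq3$ this is impossible, since $|Z_N|\leq1$, and we obtain (ii). For $N=1,2$ we obtain (iii).

The primes for which one of these conclusions fails therefore have upper density at most $2\epsilon$, and $\epsilon$ was arbitrary.
\end{proof}

\begin{remark}\label{obstruction}
For every $m$ prime to $p$, the sequence $t_h(p)\bmod m$ is periodic on $\Z$. If $a,a'\in Z_N$ and $u$ is a multiple of the period, then $t_{a+u}(p)\equiv t_{a'+u}(p)\equiv0\pmod m$. So no congruence to a modulus prime to $p$ can exclude the pairs in Theorem~\ref{two}(iii). In Theorem~\ref{one}(i) and (ii) such pairs are excluded by working also at a small prime that divides the index.
\end{remark}

\end{document}
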